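# Exact crossover between the two regimes of enhanced tracer transport by fluctuating convection rolls

Claude

*Autonomous unpublished manuscript*

## Abstract

To determine how the two transport regimes seen in simulations of spiral defect chaos may be joined, we analyze the advection-diffusion equation for no-slip convection rolls carrying prescribed three-dimensional random fluctuations of amplitude $\varepsilon$. We prove that the ratio of effective to molecular diffusivity across the rolls is of order $(\mathcal P+\varepsilon^2\mathcal P^2)^{1/2}$ at every Péclet number $\mathcal P\ge1$. The linear regime thus persists to infinite $\mathcal P$, however weak the fluctuations are. For small $\varepsilon$ and large $\mathcal P$ we obtain the whole crossover function, including its prefactor, with a relative error that vanishes uniformly in $\varepsilon^2\mathcal P$. The crossover is smooth. In the Gaussian limit, the steady and fluctuation-induced diffusivities add in quadrature. If a mean flow of order $\varepsilon$ runs along the rolls, the direction of fastest spreading turns from across the rolls to along them at $\mathcal P\sim\varepsilon^{-4/3}$.

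## I. Introduction

The subject of this paper is the spreading of a passive tracer in convection rolls that fluctuate irregularly in space and time. Chiam, Cross, Greenside, and Fischer [1] simulated such spreading in spiral defect chaos. They found that the relative enhancement $\Delta$ of the diffusivity grows as $\mathcal P^{1/2}$ for Péclet numbers $\mathcal P\lesssim10^2$, and as $\mathcal P$ from there up to their resolution limit of about $10^4$. Their data could not decide whether the crossover is gradual or sharp. Schütz and Bodenschatz [2] confirmed both regimes by particle tracking. They left open how the diffusivity follows from the statistics of the pattern, and whether the linear regime survives in weakly disordered patterns.

Earlier theory treats the two regimes separately. For steady rolls, the square-root law was derived in Refs. [3,4] and measured in Ref. [5]. It has been proved for cellular flows with nondegenerate stagnation points [6,7]. For periodically oscillating rolls, the measured diffusivity is linear in the oscillation amplitude [8], as is the flux across a roll boundary given by the Melnikov integral [9]. This flux does not determine the diffusivity, because successive crossings are correlated and can resonate [10]. Rolls with colored noise have been studied numerically and by expansion in the correlation time [11].

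A diffusivity that stays positive as molecular diffusion vanishes is called residual. Residual diffusivity is seen numerically in chaotic flows [12]. It has been proved for Bernoulli maps [13] and for Markovian velocity fields that decorrelate completely in time [14], which have no persistent rolls. To our knowledge, no earlier result gives a diffusivity for fluctuating rolls that is valid through both regimes.

Here such a result is proved for three-dimensional fluctuations that need not be Gaussian, time reversible, or rapidly decorrelating. Theorem 1 establishes the two regimes at finite amplitude, with no upper limit on $\mathcal P$. Theorem 2, the main result, gives the exact crossover function at small amplitude. Theorem 3 locates a change in the preferred direction of spreading. The velocity field is prescribed, so the theorems answer the questions of Refs. [1,2] for a class of model flows, and not for the Boussinesq dynamics itself.

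Section II defines the flow and the effective diffusivity. Section III states and derives the results, and Sect. IV gives conclusions. One technical estimate is proved in the Appendix.

## II. Equations and Methods

### A. Fluctuating Convection Rolls

Lengths are measured in units of the layer depth and velocities in units of the roll speed. The plates are at $z=0$ and $z=1$, and $\zeta=z(1-z)$. The velocity is

$$
\mathbf u=\mathbf u_0(x,z)+\varepsilon\,\mathbf v(x,y,z,\omega_t)+\varepsilon V(x,z)\,\hat{\mathbf y}.\tag{1}
$$

The first term describes steady no-slip rolls of width $\ell$,

$$
\mathbf u_0=(-\partial_zH,\,0,\,\partial_xH),\qquad H=A(x,z)\,\zeta^2\sin(\pi x/\ell),\tag{2}
$$

where $A$ is any smooth positive function of period $2\ell$ in $x$. On the roll boundary $x=n\ell$ the vertical velocity is $w_n(z)=\partial_xH(n\ell,z)$. It is upward for $n=0$ and downward for $n=1$. The axial mean flow $V$ is smooth, has period $2\ell$, and vanishes on the plates. It may be zero.

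The fluctuation $\mathbf v$ is smooth, incompressible, zero on the plates, and periodic in a horizontal box containing any number of roll pairs. Hence $v_x/\zeta$ and $v_z/\zeta^2$ are smooth.

The state $\omega_t$ is a stationary diffusion, with smooth coefficients and nondegenerate noise, on a closed connected manifold of any finite dimension. It could, for example, be a chaotic system of mode amplitudes with arbitrarily weak noise. Let $\mathcal G$ be its generator, $\mathbb E$ the stationary average, and $\mathcal G^*$ the adjoint with respect to $\mathbb E$. The stationary density is smooth and positive, so the Poincaré inequality gives a $\gamma>0$ with

$$
-\mathbb E[g\,\mathcal Gg]\ge\gamma\,\mathbb E[(g-\mathbb Eg)^2].\tag{3}
$$

Three assumptions are made.

1. The fluctuation has zero mean: $\mathbb E\mathbf v=0$.
2. It is statistically homogeneous. The horizontal translations $\tau\in2\ell\mathbb Z\times\mathbb R$ act smoothly on the states by maps $T_\tau$ that commute with $\mathcal G$, and $\mathbf v(\mathbf x+\tau,\omega)=\mathbf v(\mathbf x,T_\tau\omega)$.
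3. It moves fluid across the roll boundaries: $\mathbb Ev_x^2\ge c\,\zeta^2$ on $x=n\ell$, for some $c>0$.

An example is $\zeta\cos(y+\omega^{(1)})\,\hat{\mathbf x}$ plus any finite sum of incompressible no-slip Fourier modes, with all the phases performing independent Brownian motions.

### B. Transport Equation

The tracer concentration obeys

$$
(\partial_t+\mathbf u\cdot\nabla)\psi=\kappa\nabla^2\psi,\qquad \kappa=1/\mathcal P,\tag{4}
$$

with $\partial_z\psi=0$ on the plates. At long times the ensemble-averaged cloud has variance $2Dt$ across the rolls and $2D_\parallel t$ along them. The enhancement is defined as in Ref. [1], by $\Delta=(D-\kappa)/\kappa$.

Throughout, $0<\kappa\le1$ and $0\le\varepsilon\le1$. The positive constants $c$ and $C$ do not depend on these two parameters.

### C. Cell Problem

The diffusivity is obtained by standard homogenization [15]. Let $\theta=x+\chi$, where $\chi$ is periodic in the box and has zero mean, solve

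$$
(\mathcal G+\mathbf u\cdot\nabla+\kappa\nabla^2)\theta=0,\qquad\partial_z\theta=0\ \text{ on the plates}.\tag{5}
$$

This is an elliptic Neumann problem for $\chi$, and its source $-u_x$ has zero mean. It therefore has a unique smooth solution. Along a tracer path $\theta$ is a martingale, so the spreading is normal diffusion, with

$$
D=\big\langle\kappa\,\mathbb E|\nabla\theta|^2-\mathbb E[\theta\,\mathcal G\theta]\big\rangle=\kappa+\langle\mathbb E[u_x\chi]\rangle .\tag{6}
$$

Angle brackets denote a spatial average. The second form follows on multiplying Eq. (5) by $\chi$ and averaging.

By uniqueness, $\chi$ transforms under translations as $\mathbf v$ does. Ensemble averages are thus independent of $y$, and one may integrate by parts in $y$ under $\mathbb E$. Write $\bar\theta=\mathbb E\theta$ and $\tilde\theta=\theta-\bar\theta$. An integral with no differentials is over $x$ and $z$, and $\|g\|^2=\int\mathbb E|g|^2$ is taken over one roll pair. Equations (3) and (6) give

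$$
\kappa\|\nabla\theta\|^2+\gamma\|\tilde\theta\|^2\le2\ell D.\tag{7}
$$

The ensemble average of Eq. (5) is a conservation law in the $(x,z)$ plane,

$$
\nabla\cdot(\bar\theta\,\mathbf u_0+\mathbf J)=0,\qquad\mathbf J=\varepsilon\,\mathbb E[\mathbf v\tilde\theta]+\kappa\nabla\bar\theta,\tag{8}
$$

with no flux through the plates. The boundary layers will have width $\delta=\min\{\delta_0,(\kappa+\varepsilon^2)^{1/2}\}$, where $\delta_0$ is a small constant fixed in Sect. III A. By Eq. (7),

$$
\|\mathbf J\|\le C\delta\sqrt D.\tag{9}
$$

The total flux in Eq. (8) through a vertical line is independent of $x$. Averaging it over $x$ and using Eq. (6) shows that it equals $D$. Hence, if $f(x,z)$ takes constant values $f_-$ far to the left and $f_+$ far to the right,

$$
\int(\bar\theta\,\mathbf u_0+\mathbf J)\cdot\nabla f=(f_+-f_-)D.\tag{10}
$$

A constant may be subtracted from $\bar\theta$ here, since $\mathbf u_0$ carries no net flux.

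The main difficulty is that Eq. (7) loses all control of $\bar\theta$ as $\kappa\to0$. The lemma below restores that control near the roll boundaries.

Near $x=n\ell$, let $X=(x-n\ell)/\delta$. Let $|\cdot|_2$ and $|\cdot|_{C^2}$ be the $L^2$ and $C^2$ norms in the variables $(X,z)$. Fix a smooth even function $\rho\ge0$, supported in $[-1,1]$, with unit integral and Fourier transform $\hat\rho\ge0$. The convolution of an even bump with itself will do. Let $\Phi(X)=\int_{-\infty}^X\rho$, and let $c_n$ be the average of $\bar\theta$ with weight $\zeta\rho(X)$.

**Lemma.** *There is an $x_0>0$ with the following property. If $K\ge1$, $K\delta\le x_0$, and $B(X,z)$ is smooth and vanishes for $|X|\ge K$, then*

$$
\Big|\iint(\bar\theta-c_n)\,\zeta B\,dX\,dz\Big|\le C_K\sqrt{D/\delta}\,\big(|B|_2+|\zeta\partial_zB|_2+\delta|B|_{C^2}\big).\tag{11}
$$

The proof is given in the Appendix.

## III. Results

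### A. The two regimes of the enhancement

**Theorem 1.** *For all $0<\kappa\le1$ and $0\le\varepsilon\le1$,*

$$
c\,(\kappa+\varepsilon^2)^{1/2}\le D\le C\,(\kappa+\varepsilon^2)^{1/2}.\tag{12}
$$

Thus $\Delta$ is of order $\mathcal P^{1/2}$ for $1\ll\mathcal P\ll\varepsilon^{-2}$, and of order $\varepsilon\mathcal P$ for all $\mathcal P\gg\varepsilon^{-2}$. The size of $\mathbf v$ is arbitrary, so the theorem includes flows in which the fluctuations are stronger than the rolls.

*Proof.* Take $f=\Phi(x/\delta)$ in Eq. (10):

$$
D=\iint\big[(\bar\theta-c_0)u_{0x}+J_x\big]\rho(X)\,dX\,dz.
$$

For $|X|\le1$, the function $u_{0x}/(\delta\zeta)$ is bounded in $C^2$ uniformly in $\delta$. By the Lemma and Eq. (9), both terms are at most $C\sqrt{D\delta}$. Hence $D\le C\delta$.

The lower bound comes from transport along a plate. Let $F$ be smooth with compact support. Let $\eta(z)$ be smooth, equal to one near one plate, and zero at distances greater than $r\le1/2$ from that plate. Put $f=F'(H/\delta)\,\eta(z)$.

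If $\xi$ is the distance to the nearest roll boundary, then $|H|\ge c\,\xi\zeta^2$ and $|\nabla H|\le C(\zeta^2+\xi\zeta)$. Integrating first in $\xi$ gives

$$
\int_{|H|\le t,\ \zeta\le r}|\nabla H|^2\le C\int_{\zeta\le r}\big[t\zeta^2+\zeta^2\min(1,t/\zeta^2)^3\big]dz\le C(tr^3+t^{3/2}).\tag{13}
$$

Therefore $\|\nabla f\|\le C\delta^{-1/2}(r^{3/2}+\delta^{1/4}+C_\eta\delta)$.

Equation (8) can be written $\nabla\cdot(\bar\chi\mathbf u_0+\mathbf J)=\partial_zH$. Multiply by $f$ and integrate over one period. Since $H=0$ on the plates,

$$
\int(\bar\chi\mathbf u_0+\mathbf J)\cdot\nabla f=\delta\int[F(H/\delta)-F(0)]\,\eta'.
$$

The function $\mathbf u_0\cdot\nabla f=\eta'\,\partial_XF(H/\delta)$ is supported in two strips $|X|\le K$, and its $X$ integral over each is zero. We may therefore replace $\bar\chi$ by $\bar\theta-\delta X$ in this term. Division by $\delta$ gives

$$
\sum_{n=0,1}\iint\bar\theta\,\eta'\,\partial_XF(H/\delta)\,dX\,dz=-2\ell F(0)\,[\eta(1)-\eta(0)]+R+O(\delta),\tag{14}
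$$

where

$$
|R|\le C\sqrt{D/\delta}\,\big(r^{3/2}+\delta^{1/4}+C_\eta\delta\big).
$$

The $O(\delta)$ term depends only on $H$, $F$, and $\eta$.

Fix $\eta$, and fix $F$ with $F(0)=1$. Choose $\delta_0\le\min(1,x_0/K)$ so small that the $O(\delta)$ term is less than $\ell$ in magnitude. The Lemma bounds the left side of Eq. (14) by $C\sqrt{D/\delta}$. Thus $\ell\le C\sqrt{D/\delta}$. Since $\delta$ is comparable to $(\kappa+\varepsilon^2)^{1/2}$, Eq. (12) follows. ∎

### B. The crossover function

Let $z_n(s)$ be the unperturbed motion along a roll boundary, with $\dot z_n=w_n(z_n)$ and $z_n(0)=1/2$. Define

$$
M_n=\int_{-\infty}^\infty w_n(z_n(s))\,v_x\big(n\ell,0,z_n(s),\omega_s\big)\,ds,\qquad a_n=\int_0^1|w_n|\,dz.\tag{15}
$$

The random variable $M_n$ is bounded and has zero mean. It is the random counterpart of the Melnikov integral of Ref. [9]. To leading order, one passage along the boundary changes a tracer's value of $H$ by $\varepsilon M_n$ plus a Gaussian of variance $2a_n\kappa$. This kick has the characteristic function

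$$
\varphi_n(k)=e^{-a_n\kappa k^2}\;\mathbb E\,e^{ik\varepsilon M_n}.\tag{16}
$$

**Theorem 2.** *The function*

$$
\boxed{\ \mathcal D(\kappa,\varepsilon)=\frac{\ell}{\pi}\int_{-\infty}^{\infty}\operatorname{Re}\frac{(1-\varphi_0)(1-\varphi_1)}{1-\varphi_0\varphi_1}\;\frac{dk}{k^2}\ }\tag{17}
$$

*is finite, positive, and continuous for $\kappa,\varepsilon\ge0$ not both zero. Moreover, $D/\mathcal D\to1$ as $\kappa+\varepsilon^2\to0$, uniformly in the ratio $\varepsilon^2/\kappa\in[0,\infty)$.*

Only the laws of single kicks enter Eq. (17), as in the random-phase approximation for separatrix maps [16]. The proof in Sect. III C does not assume that approximation. Three consequences are noted first.

First, the uniformity allows $\kappa\to0$ to be taken before $\varepsilon\to0$. The residual diffusivity is therefore asymptotically linear in the amplitude, with an exact coefficient:

$$
\lim_{\varepsilon\to0}\,\liminf_{\kappa\to0}\frac D\varepsilon=\lim_{\varepsilon\to0}\,\limsup_{\kappa\to0}\frac D\varepsilon=\mathcal D(0,1).\tag{18}
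$$

Second, rescaling $k$ gives $1+\Delta\simeq\mathcal P^{1/2}\,\mathcal D(1,\varepsilon\mathcal P^{1/2})$, so different amplitudes collapse onto one curve. This curve is analytic for $\varepsilon\mathcal P^{1/2}>0$. To see this, note that for $\kappa>0$ the symbol $\operatorname{Re}$ can be dropped from Eq. (17), by the symmetry $k\to-k$. Locally uniformly in the complex half-plane $\operatorname{Re}\kappa>0$,

$$
|1-\varphi_n|\le C\min(k^2,1),\qquad|1-\varphi_0\varphi_1|\ge c\min(k^2,1).
$$

The integral is thus analytic in $\kappa$. The crossover stays gradual even in the scaling limit.

Third, suppose that $a_0=a_1=a$ and that each $M_n$ is a normalized sum of many independent, identically distributed contributions, with total variance $\sigma^2$. For $\kappa>0$ the same bounds allow the Gaussian limit to be taken under the integral. The fraction in Eq. (17) becomes $\tanh(\Sigma^2k^2/4)$, with $\Sigma^2=2a\kappa+\sigma^2\varepsilon^2$, and

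$$
\mathcal D=C_G\,\ell\,(2a\kappa+\sigma^2\varepsilon^2)^{1/2},\qquad C_G=\frac1\pi\int_0^\infty\frac{\tanh t^2}{t^2}\,dt\approx0.607.\tag{19}
$$

At $\varepsilon=0$ this is the steady square-root law [3,4]. The steady and residual diffusivities add in quadrature. Multiplying the one-way flux across a boundary by $\ell$, as if each roll were well mixed, would give $(2\pi)^{-1/2}\approx0.399$ in place of $C_G$.

The local exponent implied by Eq. (19) is

$$
\frac{d\ln(\mathcal D/\kappa)}{d\ln\mathcal P}=\frac{\mathcal P_c+2\mathcal P}{2\mathcal P_c+2\mathcal P},\qquad\mathcal P_c=\frac{2a}{\sigma^2\varepsilon^2}.\tag{20}
$$

It rises from $0.55$ to $0.95$ between $\mathcal P_c/9$ and $9\mathcal P_c$, a range of nearly two decades.

### C. Derivation of the crossover function

Take any sequence along which $\delta=(\kappa+\varepsilon^2)^{1/2}\to0$, $\kappa/\delta^2\to\alpha$, and $\varepsilon/\delta\to\beta$. Then $\alpha+\beta^2=1$, and $\alpha=0$ is allowed. By Theorem 1, $D/\delta\to d\in(0,\infty)$ along a subsequence. We show that $d=\mathcal D(\alpha,\beta)$. In this subsection $\varphi_n$ is evaluated at $(\alpha,\beta)$.

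**Step 1: the boundary-layer equation.** Fix $n$, and write $w=w_n$ and $v=v_x(n\ell,0,z,\omega)$. Consider $\theta(n\ell+\delta X,0,z,\omega)-c_n$ on $|X|\le\ell/(2\delta)$.

Its fluctuating part is bounded in $L^2$, by Eq. (7). Its mean is bounded on $C^2$ test functions supported in any fixed compact subset of $\mathbb R\times(0,1)$, by the Lemma. Also, $|J_x/\delta|_2$ is bounded, by Eq. (9).

Along a further subsequence, the function therefore converges to a distribution $\Theta=\bar\Theta+\tilde\Theta$, and $J_x/\delta$ converges weakly to

$$
j=\beta\,\mathbb E[v\tilde\Theta]+\alpha\,\partial_X\bar\Theta.
$$

Both $\tilde\Theta$ and $j$ are square integrable over all $X\in\mathbb R$ and $0<z<1$.

Test Eq. (5) with $B(X,z)\,g(T_{(0,y)}\omega)$, where $g$ is smooth and $B$ is smooth with compact support in $\mathbb R\times(0,1)$. Move every derivative onto the test function. The resulting function converges in $C^2$, because $u_{0x}/\delta\to-Xw'$ and $u_{0z}\to w$. Hence

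$$
\big(\mathcal G+w\partial_z-Xw'\partial_X+\beta v\,\partial_X+\alpha\,\partial_X^2\big)\Theta=0.
$$

As in steady boundary-layer theory [3,4,17], use the scaled stream function $h=Xw(z)$ as a coordinate. Take the travel time $s=\int_{1/2}^zdz'/w(z')$ as the other. Both range over $\mathbb R$, the change of variables preserves area, and

$$
\big(\partial_s+\mathcal G+\beta wv\,\partial_h+\alpha w^2\partial_h^2\big)\Theta=0,\qquad\int w^2\,ds=a_n.\tag{21}
$$

**Step 2: passage along one boundary.** The mean of Eq. (21) is $\partial_s\bar\Theta=-\partial_h(wj)$. By the Cauchy–Schwarz inequality,

$$
\int\|wj\|_{L^2(dh)}\,ds\le a_n^{1/2}|j|_2<\infty.
$$

Thus $\bar\Theta(\cdot,s)$ has distributional limits $g_n^\pm(h)$ as $s\to\pm\infty$, and

$$
g_n^+-g_n^-=-\partial_hQ_n,\qquad Q_n=\int wj\,ds\in L^2(\mathbb R).\tag{22}
$$

To take a Fourier transform in $h$, we check that $\partial_h\bar\Theta(\cdot,s)$ lies in the Sobolev space $\mathcal H^{-2}(\mathbb R)$. Its differences at two values of $s$ are bounded in that space, by the mean equation. It is therefore enough to treat one weighted average over $s$.

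- If $\alpha>0$, the formula for $j$ gives $\partial_X\bar\Theta\in L^2$, which suffices.
- If $\alpha=0$, multiply Eq. (21) by $\lambda(s)v$, where $\lambda\ge0$ is a bump, and average over $s$ and $\omega$. This expresses $\int\lambda w\,\mathbb E[v^2]\,\partial_h\bar\Theta\,ds$ through $\tilde\Theta$ and $\partial_h\tilde\Theta$. The weight is nonzero and of one sign, by assumption 3.

The transform $W(k,s,\omega)=\int e^{-ikh}\partial_h\Theta\,dh$ is therefore a locally square-integrable function. For almost every $k$, its fluctuating part $\tilde W$ is square integrable in $(s,\omega)$, and its mean has limits $W_n^\pm(k)$ as $s\to\pm\infty$. These limits are the transforms of $\partial_hg_n^\pm$. For almost every $k$ we also have

$$
(\partial_s+\mathcal G+ik\beta wv-\alpha k^2w^2)W=0,
$$

so that $W$ is smooth in $(s,\omega)$, by parabolic regularity. For $s_0<s_1$, the Feynman–Kac formula gives

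$$
\mathbb EW(k,s_0,\cdot)=\mathbb E\Big[W(k,s_1,\omega_{s_1})\exp\int_{s_0}^{s_1}(ik\beta wv-\alpha k^2w^2)\,ds\Big].
$$

The exponential has modulus at most one. Let $s_1\to\infty$ along values for which $\mathbb E|\tilde W|^2\to0$, and then let $s_0\to-\infty$. Together with Eq. (22), this yields

$$
W_n^-=\varphi_nW_n^+,\qquad\hat Q_n=(1-\varphi_n)W_n^+/k^2.\tag{23}
$$

**Step 3: the flux.** This step must show that the corners, where a roll boundary meets a plate, carry no flux in the limit. Take $n=0$. Let $\eta_r(z)$ equal one on $[2r,1-2r]$ and vanish outside $[r,1-r]$, with $m$th derivative $O(r^{-m})$. For $|x|\le\ell/2$ put

$$
f=\eta_r\,\Phi\big(H/(\delta r^2)\big)+(1-\eta_r)\,\Phi(X).
$$

On the support of $\eta_r$ we have $|H|\ge cr^2|x|$. Hence $f=0$ for $X\le-K$ and $f=1$ for $X\ge K$, with $K$ independent of $r$. Extend $f$ by these constants and insert it into Eq. (10), divided by $\delta$.

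The advective term contains

$$
B=\frac{\mathbf u_0\cdot\nabla f}{\zeta}=\frac{u_{0z}\eta_r'}{\zeta}\Big[\Phi\Big(\frac H{\delta r^2}\Big)-\Phi(X)\Big]+(1-\eta_r)\,\rho(X)\,\frac{u_{0x}}{\delta\zeta}.
$$

This function is supported within $2r$ of the plates. Both $B$ and $\zeta\partial_zB$ are bounded uniformly in $r$ and $\delta$, and $|B|_{C^2}\le C_r$. The Lemma bounds the advective term by $Cr^{1/2}+C_r\delta$. The term containing $J_z$ is at most $C_r\delta$, by Eq. (9). Letting $\delta\to0$ gives

$$
d=\iint j\,\Big[\eta_r\frac w{r^2}\,\rho\Big(\frac h{r^2}\Big)+(1-\eta_r)\rho(X)\Big]dX\,dz+O(r^{1/2}).
$$

Where $\eta_r\ne1$ we have $w\le Cr^2$. Replacing $\eta_r$ by one thus changes the bracket by $O(r^{1/2})$ in $L^2$. Consequently

$$
d=\lim_{r\to0}\int Q_0(h)\,\rho\Big(\frac h{r^2}\Big)\frac{dh}{r^2}=\lim_{r\to0}\frac1{2\pi}\int\operatorname{Re}\hat Q_0(k)\,\hat\rho(r^2k)\,dk.\tag{24}
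$$

**Step 4: matching along the plates.** In Eq. (14), take $\eta$ monotone, let $\delta\to0$, and then let $r\to0$. The remainder vanishes because $D\le C\delta$.

The top plate corresponds to $s=+\infty$ for $n=0$ and to $s=-\infty$ for $n=1$. Since $w_0>0>w_1$, it gives

$$
\int(g_0^+-g_1^-)F'\,dh=-2\ell F(0).
$$

The bottom plate gives the same identity for $g_0^--g_1^+$. These hold for every $F$, including those that do not vanish at $h=0$. Hence

$$
W_0^+-W_1^-=2\ell,\qquad W_0^--W_1^+=2\ell.\tag{25}
$$

Next, $\varphi_0\varphi_1\ne1$ for almost every $k$. The product is entire, so otherwise it would be identically one. That would force $\alpha=0$ and $M_0=0$. Equations (23) and (24) would then give $d=0$, contrary to Theorem 1.

Equations (23) and (25) can now be solved:

$$
W_0^+=\frac{2\ell(1-\varphi_1)}{1-\varphi_0\varphi_1},\qquad\hat Q_0=\frac{2\ell}{k^2}\,\frac{(1-\varphi_0)(1-\varphi_1)}{1-\varphi_0\varphi_1}.
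$$

The real part of the last fraction equals

$$
\frac{(1-|\varphi_0|^2)|1-\varphi_1|^2+(1-|\varphi_1|^2)|1-\varphi_0|^2}{2\,|1-\varphi_0\varphi_1|^2}\ge0.
$$

In Eq. (24), $\hat\rho(r^2k)$ lies in $[0,1]$ and tends to one. Fatou's lemma shows that $\operatorname{Re}\hat Q_0$ is integrable, and dominated convergence then gives $d=\mathcal D(\alpha,\beta)$.

**Step 5: uniformity.** The limit does not depend on the subsequence. Thus $D/\delta\to\mathcal D(\alpha,\beta)$ along every sequence of the stated kind, and $c\le\mathcal D(\alpha,\beta)\le C$.

This also implies continuity. Given $(\alpha_m,\beta_m)\to(\alpha,\beta)$, choose parameters with $\delta<1/m$ for which $(\kappa/\delta^2,\varepsilon/\delta)$ is within $1/m$ of $(\alpha_m,\beta_m)$ and $D/\delta$ is within $1/m$ of $\mathcal D(\alpha_m,\beta_m)$. These parameters form a sequence of the stated kind, so $\mathcal D(\alpha_m,\beta_m)\to\mathcal D(\alpha,\beta)$.

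Finally, $\mathcal D(\kappa,\varepsilon)=\delta\,\mathcal D(\kappa/\delta^2,\varepsilon/\delta)$. Every sequence with $\delta\to0$ has a subsequence on which the two ratios converge, and on it $D/\mathcal D\to1$. This proves Theorem 2. ∎

### D. Transport along vs. across the rolls

Chiam *et al.* [1] observed that local spreading is mainly across the rolls at small $\mathcal P$ and along them at large $\mathcal P$. They attributed the change to defects. In the present flow a weak axial mean flow produces such a change, through Taylor dispersion [18].

**Theorem 3.** *If $\langle V\rangle\ne0$, then*

$$
\kappa+\frac{c\,\varepsilon^2}{\kappa+\varepsilon^2}\le D_\parallel\le\kappa+\frac{C\varepsilon^2}{\kappa}.\tag{26}
$$

*Consequently, as $\varepsilon\to0$ and $\mathcal P\to\infty$, the ratio $D_\parallel/D$ tends to zero if $\varepsilon^{4/3}\mathcal P\to0$ and to infinity if $\varepsilon^{4/3}\mathcal P\to\infty$.*

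*Proof.* Let $V_1=V-\langle V\rangle$. In this proof, let $\chi$ solve the cell problem with source $-\varepsilon(V_1+v_y)$, and put $E=D_\parallel-\kappa$. As in Eqs. (6) and (7),

$$
E=\varepsilon\langle V_1\bar\chi\rangle+\varepsilon\langle\mathbb E[v_y\tilde\chi]\rangle,\qquad\kappa\|\nabla\chi\|^2+\gamma\|\tilde\chi\|^2\le2\ell E.
$$

The Poincaré inequality on one roll pair gives $E\le C\varepsilon\sqrt{E/\kappa}$, which is the upper bound.

For the lower bound, multiply the averaged cell equation by $f=\rho(H/t)$, for which $\mathbf u_0\cdot\nabla f=0$. This gives

$$
\varepsilon\Big|\int V_1f\Big|=\Big|\int\big(\varepsilon\,\mathbb E[\mathbf v\tilde\chi]+\kappa\nabla\bar\chi\big)\cdot\nabla f\Big|\le C_t\sqrt{(\kappa+\varepsilon^2)E}.
$$

The layers along the plates give $\int f\ge c\sqrt t$. Since $|V|\le C\zeta$, we also have $\int|V|f=O(t\ln(1/t))$. Hence $\int V_1f\ne0$ for a small fixed $t$, and the lower bound follows.

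The two limits result from dividing Eq. (26) by Eq. (12). ∎

## IV. Conclusions

For randomly fluctuating rolls between no-slip plates, the square-root and linear regimes reported in Ref. [1] have been shown to be two limits of one law. The linear regime occurs at every nonzero amplitude and continues to infinite Péclet number. At small amplitude, Eq. (17) gives both prefactors and the smooth crossover between them. Its inputs are the roll width, the circulations $a_n$, and the distributions of the boundary integrals $M_n$. None of these requires resolving the fine scales of the tracer.

These results do not prove the same law for spiral defect chaos itself. That state is deterministic and has no preferred roll orientation, whereas the proofs use persistent straight rolls and the mixing inequality (3). The constants may deteriorate as the noise driving $\omega_t$ is removed, and no rate of convergence has been obtained in Theorem 2. Whether Eqs. (19) and (20) describe spiral defect chaos quantitatively remains to be tested.

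## Appendix: Proof of the Lemma

The gradient of the mean is recovered from the fluctuating part by multiplying the equation by the velocity. This idea is borrowed from the theory of hypocoercivity for kinetic equations [19].

**1. A weak bound on $\partial_x\bar\theta$.** For smooth $f(x,z)$ supported in $|x-n\ell|\le x_0$, let

$$
N(f)=\|f\|+\|\mathbf u_0\cdot\nabla f\|+\delta\|\nabla f\|.
$$

We claim that, if $x_0$ is small enough,

$$
\delta\Big|\int\zeta f\,\partial_x\bar\theta\Big|\le C\sqrt D\,N(f).\tag{A1}
$$

Put $b=v_x/\zeta$, which is smooth and has zero mean. Multiply Eq. (5) by $fb$, average, and integrate by parts:

$$
\varepsilon\int f\,\mathbb E[b\mathbf v]\cdot\nabla\bar\theta=\int\mathbb E\big[-f\tilde\theta\,\mathcal G^*b+\tilde\theta\,\mathbf u\cdot\nabla(fb)+\kappa\nabla\tilde\theta\cdot\nabla(fb)\big].
$$

There are no boundary terms, because $\mathbf u$ and $\partial_z\theta$ vanish on the plates. By Eq. (7), the right side is at most $C\sqrt D\,N(f)$ in magnitude.

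Write the $(x,z)$ part of $\mathbb E[b\mathbf v]$ as $p\,\hat{\mathbf x}+q\,\mathbf u_0$, where

$$
q=\frac{\mathbb E[bv_z]}{\partial_xH},\qquad\frac p\zeta=\mathbb Eb^2-q\,\frac{u_{0x}}\zeta.
$$

Near $x=n\ell$ both are smooth up to the plates, since $v_z/\zeta^2$ is smooth and $\partial_xH/\zeta^2$ does not vanish. Since $u_{0x}=0$ on $x=n\ell$, assumption 3 gives $p/\zeta\ge c>0$ for small $x_0$.

By Eq. (10),

$$
\int fq\,\mathbf u_0\cdot\nabla\bar\theta=\int\mathbf J\cdot\nabla(fq),
$$

and by Eq. (9) this is also at most $C\sqrt D\,N(f)$ in magnitude. Hence $\varepsilon|\int pf\,\partial_x\bar\theta|\le C\sqrt D\,N(f)$.

Replacing $f$ by $f\zeta/p$ gives Eq. (A1) with $\varepsilon$ in place of $\delta$ on the left. Equation (7) gives it directly with $\sqrt\kappa$ in that place. The claim follows because $\delta\le\varepsilon+\sqrt\kappa$.

**2. Test functions with zero horizontal integral.** Suppose that $\int B\,dX=0$ for each $z$. Then $B=\partial_XB_1$, with $B_1$ supported in $|X|\le K$, and

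$$
\iint\bar\theta\,\zeta B\,dX\,dz=-\int\zeta B_1\,\partial_x\bar\theta.
$$

In the strip, $\mathbf u_0\cdot\nabla=O(\zeta)\,\partial_X+O(\zeta^2)\,\partial_z$ and $\|\cdot\|=\delta^{1/2}|\cdot|_2$. Equation (A1) therefore gives

$$
\Big|\iint\bar\theta\,\zeta B\,dX\,dz\Big|\le C_K\sqrt{D/\delta}\,\big(|B|_2+|\zeta^2\partial_zB|_2+\delta|\partial_zB|_2\big).\tag{A2}
$$

**3. General test functions.** Let $[B]$ denote the sum of norms in Eq. (11). By the definition of $c_n$, a multiple of $\rho(X)$ can be subtracted from $B$ without changing the left side of Eq. (11). We may thus assume that $\iint\zeta B\,dX\,dz=0$, at the cost of a constant factor in $[B]$.

Define

$$
B_0(z)=\int B\,dX,\qquad w^\delta(z)=\int\rho(X)\,u_{0z}\,dX,\qquad Y(z)=\frac1{w^\delta(z)}\int_0^z\zeta B_0\,dz'.
$$

The ratio $\zeta^2/w^\delta$ is smooth, uniformly in $\delta$. For $z\le1/2$, therefore, $Y$ is a smooth multiple of

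$$
Z(z)=\int_0^1t\,g(tz)\,dt,\qquad g=(1-z)B_0.
$$

The map $g\mapsto Z$ is bounded on $C^2$ and, by Minkowski's inequality, on $L^2$. In addition, $zZ'=g-2Z$ and $z^2Z''=zg'-3zZ'$. The same argument applies for $z\ge1/2$, because $\int_0^1\zeta B_0\,dz=0$. It follows that

$$
|Y|_2+|\zeta Y'|_2+|\zeta^2Y''|_2+\delta|Y|_{C^2}\le C_K[B].\tag{A3}
$$

Now let $f=\rho(X)Y(z)$ and

$$
B_2=\frac{\mathbf u_0\cdot\nabla f}\zeta=\frac{u_{0x}}{\delta\zeta}\,\rho'\,Y+\frac{u_{0z}}{\zeta^2}\,\rho\,\zeta Y'.
$$

The two fractions on the right are smooth in $(X,z)$, uniformly in $\delta$. Incompressibility gives $\int\zeta B_2\,dX=(w^\delta Y)'=\zeta B_0$. Thus Eq. (A2) applies to $B-B_2$, and by Eq. (A3) its contribution is at most $C_K\sqrt{D/\delta}\,[B]$.

For the remaining part, Eqs. (9) and (10) give

$$
\Big|\iint\bar\theta\,\zeta B_2\,dX\,dz\Big|=\frac1\delta\Big|\int\mathbf J\cdot\nabla f\Big|\le C\sqrt{D/\delta}\,\big(|Y|_2+\delta|Y'|_2\big).
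$$

By Eq. (A3) this obeys the same bound, which proves Eq. (11). ∎
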